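\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\vv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The Calder\'on--Zygmund property and flow measures]{A characterization of the Calder\'on--Zygmund property, and flow measures on solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calder\'on--Zygmund theory; nondoubling spaces; solvable Lie groups; flow measures; F\o lner sets}

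\begin{document}

\begin{abstract}
We characterize the proper metric measure spaces which have the Calder\'on--Zygmund property of Hebisch and Steger by two conditions of F\o lner type, each involving one scale at a time. We deduce that on every simply connected solvable Lie group, with any left-invariant Carnot--Carath\'eodory metric, a flow measure has this property if and only if it is locally doubling. For rank one extensions of stratified groups we recover the Calder\'on--Zygmund property proved by De Mari, Levi, Monti and Vallarino, extend it to singular measures, and show that their doubling hypothesis is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The classical Calder\'on--Zygmund decomposition rests on the doubling condition \cite{CW}. Hebisch and Steger \cite{HS} isolated the features of the decomposition which lead to weak type $(1,1)$ estimates, and found that they survive in some spaces of exponential growth.

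In this paper a \emph{metric measure space} $(X,d,\mu)$ is a metric space whose closed balls are compact, with a Borel measure which is positive and finite on open balls and satisfies $\mu(X)=\infty$. For $A\subset X$ we write $[A]_r=\{x: d(x,A)<r\}$.

\begin{defn}\label{def:czp}
The space $(X,d,\mu)$ has the \emph{Calder\'on--Zygmund property} (CZP) if there is $C_0\ge1$ for which the following holds. Given $\alpha>0$, every $f\in L^1(\mu)$ can be written as a countable sum $f=g+\sum_jb_j$, with associated sets $E_j$, points $x_j$ and radii $r_j>0$, so that
\begin{itemize}
\item[(a)] $|g|\le C_0\alpha$ almost everywhere;
\item[(b)] $b_j$ vanishes off $E_j$;
\item[(c)] $\int b_j\,d\mu=0$ and $\sum_j\|b_j\|_1\le C_0\|f\|_1$;
\item[(d)] $E_j\subset B(x_j,C_0r_j)$;
\item[(e)] $\sum_j\mu([E_j]_{r_j})\le C_0\|f\|_1/\alpha$.
\end{itemize}
\end{defn}

For a left-invariant metric and a right Haar measure, the CZP is known on $ax+b$ groups \cite{HS}, on Damek--Ricci spaces \cite{Va} (see \cite{BL} for a dyadic structure), on the extensions $N\rtimes\R_+$ of stratified groups \cite{MOV} and, by a theorem of Hebisch \cite[Theorem 1.2]{He}, on all connected amenable Lie groups. It also holds for locally doubling flow measures on trees \cite{LSTV}. De Mari, Levi, Monti and Vallarino \cite[Theorem 1.2]{DLMV} considered absolutely continuous measures $\mu$ on $N\rtimes\R_+$ which are invariant under the flow of a left-invariant vector field $Z$. They proved the CZP for a metric $d_Z$ built from the flow, provided that the measure $\mu_N$ induced on $N$ is doubling.

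All these proofs construct a family of sets which fit together across the scales, by nesting or by engulfing. An abstract sufficient condition of this kind is \cite[Theorem 1.3]{He}. The recent theory of Conde Alonso, Martini and Vallarino \cite{CMV} also starts from a nested family; when parents and children are not comparable in measure, it gives a different decomposition, in which the supports of the $b_j$ are not subject to (e). In the opposite direction, the only result we know is in \cite[Section 4]{He}, where it is shown that a group with the CZP must be amenable.

Our purpose is to determine exactly when the CZP holds. The first result does so for all metric measure spaces.

\begin{thm}\label{thm:char}
A metric measure space $(X,d,\mu)$ has the CZP if and only if there is $K\ge2$ such that the following conditions hold for every $r>0$.
\begin{itemize}
\item[(F1)] Every bounded set $A$ is covered by finitely many Borel sets $F_j\subset[A]_{Kr}$, of diameter at most $Kr$, such that
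\[\sum_j\mu([F_j]_r)\le K\mu\Bigl(\bigcup_jF_j\Bigr).\]
\item[(F2)] Whenever $x\in X$ and $\mu(B(x,r))\le V\le\mu(B(x,2r))$, there is a Borel set $F\subset B(x,Kr)$ such that
\[V/K\le\mu(F)\le\mu([F]_{r/K})\le KV.\]
\end{itemize}
Each of the constants $C_0$ and $K$ can be chosen to depend only on the other.
\end{thm}

No relation is required between the sets chosen at different scales, and no maximal inequality is assumed. When $A$ is a point of a group, (F1) is a form of Tessera's controlled F\o lner condition \cite{Te}.

Now let $G\neq\{1_G\}$ be a simply connected solvable Lie group. To each $Z$ in an open dense subset $\mathcal Z$ of its Lie algebra we attach the subgroup $H_Z$ of the directions which the flow of $Z$ neither expands nor contracts exponentially. A \emph{$Z$-flow measure} is a Radon measure of full support which is invariant under right translations by $H_Z$ (see Section \ref{sec:prel}). On the groups of \cite{DLMV} one has $H_Z=\exp(\R Z)$, so that this is the invariance used there.

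\begin{thm}\label{thm:lie}
Let $G$ be a simply connected solvable Lie group, $d$ a left-invariant Riemannian or Carnot--Carath\'eodory metric on $G$, $Z\in\mathcal Z$, and $\mu$ a $Z$-flow measure. Then $(G,d,\mu)$ has the CZP if and only if $\mu$ is locally doubling.
\end{thm}

Theorem \ref{thm:lie} implies the CZP obtained in \cite{DLMV} and goes beyond it in four ways.
\begin{itemize}
\item The group may have any rank and need not act by dilations. Iwasawa groups $NA$ of higher rank and the group Sol are included.
\item The metric is any left-invariant Carnot--Carath\'eodory metric, chosen independently of $Z$.
\item The measure may be singular.
\item The hypothesis is necessary. In particular, $(N\rtimes\R_+,d_Z,\mu)$ has the CZP \emph{only if} $\mu_N$ is doubling (Theorem \ref{thm:dz}).
\end{itemize}
Wherever the CZP holds, the singular integral theorem \cite[Theorem 1.2]{HS} applies. When $\mu$ is a right Haar measure, Theorem \ref{thm:lie} is the simply connected solvable case of Hebisch's theorem. We do not treat flow measures on other amenable groups. Also, our method does not produce a dyadic family like the one in \cite{DLMV}, and we make no claim about Hardy spaces.

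The paper is organized as follows. Section \ref{sec:prel} introduces flow measures on solvable groups. In Section \ref{sec:suff} we build the decomposition from (F1) and (F2). In Section \ref{sec:nec} we complete the proof of Theorem \ref{thm:char} and deduce that on $\R^n$, or on any geometrically doubling space, the CZP forces the measure to be doubling. Theorem \ref{thm:lie} is proved in Section \ref{sec:lie}. In Section \ref{sec:comp} we return to the groups of \cite{DLMV}, and we exhibit a measure in the class studied there for which the CZP fails in the left-invariant metric, whatever family of sets is used.

Numbered constants are fixed once they are introduced, whereas $C$ may vary. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to such constants.

\section{Preliminaries and notation}\label{sec:prel}

A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. A measure $\mu$ is \emph{locally doubling} if for each $R$ there is $D_R$ such that $\mu(B(x,2r))\le D_R\,\mu(B(x,r))$ for all $x$ and all $r\le R$. It is \emph{doubling} if $D_R$ can be taken independent of $R$. The rest of this section is not needed until Section \ref{sec:lie}.

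Let $G$ and $d$ be as in Theorem \ref{thm:lie}, let $\g$ be the Lie algebra of $G$, and put $B_r=B(1_G,r)$. The metric $d$ induces the topology of $G$, its closed balls are compact, $B_rB_s=B_{r+s}$ and $[A]_r=AB_r$. A left Haar measure is locally doubling \cite{NSW}.

By Lie's theorem the adjoint representation is triangular in some basis of $\g_{\mathbb C}$. Its diagonal entries are linear maps $\beta\colon\g\to\mathbb C$, called roots. We set
\[\mathcal Z=\{Z\in\g:\ \operatorname{Re}\beta(Z)\ne0\text{ for every root $\beta$ with }\operatorname{Re}\beta\not\equiv0\}.\]
Fix $Z\in\mathcal Z$. Grouping the generalized eigenspaces of $\ad Z$ by the sign of the real part of the eigenvalue, we obtain
\[\g=\g_-\oplus\h\oplus\g_+,\qquad Z\in\h,\qquad[\h,\h]\subset\h,\qquad[\h,\g_\pm]\subset\g_\pm.\]
Hence the subalgebra $\n$ generated by $\vv=\g_+\oplus\g_-$ is an ideal. Since $\vv=[Z,\vv]$, it lies in $[\g,\g]$, so it is nilpotent and proper. The analytic subgroups $H=H_Z$ and $N$ with Lie algebras $\h$ and $\n$ are closed and simply connected \cite[\S3.18]{Var}, and $G=NH$. Let $\pi\colon G\to Q=G/N$ be the projection. The group $Q\cong H/(H\cap N)$ is simply connected, solvable and nontrivial, hence noncompact. We give it the quotient metric, whose balls are the sets $\pi(xB_r)$.

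Every root of $\h$ is the restriction of a root $\beta$ of $\g$ with $\operatorname{Re}\beta(Z)=0$, and is therefore purely imaginary. Thus $H$ and $Q$ are of type R and, in particular, unimodular. By a theorem of Guivarc'h \cite{Gu}, in a connected Lie group of type R the $k$th power of a compact neighbourhood of the identity has Haar measure $\approx k^D$ for some $D$. Writing $|\cdot|$ and $dq$ for a Haar measure of $Q$, we get
\begin{equation}\label{eq:v}
v(2r)\lesssim v(r)\quad\text{for }r\ge1/2,\qquad\text{where }v(r)=|\pi(B_r)|.
\end{equation}

\begin{defn}
A \emph{$Z$-flow measure} is a Radon measure $\mu$ on $G$, of full support, such that $\mu(Eh)=\mu(E)$ for every Borel set $E$ and every $h\in H$.
\end{defn}

Since $H$ is closed and unimodular, such a measure has the form $\int\phi\,d\mu=\int_{G/H}\int_H\phi(xh)\,dh\,d\bar\mu(xH)$ for a Radon measure $\bar\mu$ on $G/H$ \cite[Ch.~VII, \S2]{Bo}. As $G/H=N/(H\cap N)$, the same formula lifts $\bar\mu$ to a Radon measure $\mu_N$ on $N$ which is right-invariant under $H\cap N$. Splitting $dh$ into an integral over $H\cap N$ and one over $Q$, we find
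\begin{equation}\label{eq:fubini}
\mu(E)=\int_Q\mu_N(N\cap Eh_q^{-1})\,dq .
\end{equation}
Here $h_q$ is any element of $H$ with $\pi(h_q)=q$; the integrand does not depend on this choice. In particular $\mu(G)=\infty$.

\begin{lem}\label{lem:conj}
Let $\mu$ be a locally doubling $Z$-flow measure, and let $\Omega,\Omega'$ be nonempty, open, relatively compact subsets of $N$. Then
\[\mu_N(E\,h\Omega h^{-1})\le C\mu_N(E\,h\Omega'h^{-1}),\qquad E\subset N,\ h\in H,\]
where $C$ is independent of $E$ and $h$, and depends on $\mu$ only through the constants $D_R$.
\end{lem}

\begin{proof}
Let $\Sigma\subset H$ be the exponential of a small ball in a complement of $\h\cap\n$ in $\h$. Then $\pi$ is injective on $\Sigma$, and $\Omega\Sigma$ and $\Omega'\Sigma$ are bounded open subsets of $G$. Choose $u\in G$ and $\eps,R>0$ with $uB_\eps\subset\Omega'\Sigma$ and $\Omega\Sigma\subset uB_R$. If $\{x_i\}$ is a maximal $2\eps$-separated subset of $Ehu$, then
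\[\mu(Eh\Omega\Sigma)\le\sum_i\mu(B(x_i,R+2\eps))\le C\sum_i\mu(B(x_i,\eps))\le C\mu(Eh\Omega'\Sigma).\]
By \eqref{eq:fubini}, $\mu(Eh\Omega\Sigma)=|\pi(\Sigma)|\,\mu_N(Eh\Omega h^{-1})$, and likewise for $\Omega'$.
\end{proof}

\section{Clusters and Calder\'on--Zygmund decompositions}\label{sec:suff}

In this section $(X,d,\mu)$ satisfies (F1) and (F2), and we prove the CZP. We first locate the sets on which a function is concentrated. We then move a fixed fraction of its mass to nearby sets of the right measure, and finally iterate.

\subsection{Clusters}
Let $f\ge0$ be integrable and vanish off a compact set $\Omega$, and put $d\nu=f\,d\mu$.

\begin{defn}
An \emph{$r$-cluster} is a nonempty Borel set $S\subset\Omega$ with $\diam S\le Kr$ and $\nu(S)\ge\mu([S]_r)$. We call $\nu(S)$ its mass.
\end{defn}

Since $\mu(X)=\infty$, there are no $r$-clusters when $r$ is large. For fixed $r$, the mass of an $r$-cluster is at least $\inf_{x\in\Omega}\mu(B(x,r))>0$. By downward induction on $k\in\mathbb Z$ we may therefore choose a finite maximal family $\mathcal S_k$ of pairwise disjoint $2^k$-clusters contained in $\Omega_{k+1}$, where
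\[\Omega_k=\Omega\setminus\bigcup_{l\ge k}\ \bigcup_{S\in\mathcal S_l}S.\]
We put $\Omega_{-\infty}=\bigcap_k\Omega_k$.

\begin{lem}\label{lem:rest}
For every Borel set $A\subset\Omega_k$ we have $\nu(A)\le K\mu([A]_{K2^k})$. Moreover, $f\le K$ almost everywhere on $\Omega_{-\infty}$.
\end{lem}

\begin{proof}
Cover $A$ as in (F1), with $r=2^k$. By maximality no set $A\cap F_j$ is an $r$-cluster, so $\nu(A)\le\sum_j\mu([F_j]_r)\le K\mu([A]_{Kr})$. If $A\subset\Omega_{-\infty}$ is compact, letting $k\to-\infty$ gives $\nu(A)\le K\mu(A)$. The last assertion follows by inner regularity.
\end{proof}

\subsection{Moving the mass at one scale}
Set $C_1=22K^2$.

\begin{prop}\label{prop:one}
Let $r=2^k$ and $\mathcal S\subset\mathcal S_k$. There are finitely many pairs $(U_i,F_i)$, where the $U_i$ are disjoint nonempty unions of members of $\mathcal S$ and the $F_i$ are Borel sets, such that
\begin{itemize}
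\item[(i)] $\diam(U_i\cup F_i)\le C_1r$;
\item[(ii)] $\nu(U_i)\le5K\mu(F_i)$ and $\mu([F_i]_{r/K})\le4K\nu(U_i)$;
\item[(iii)] no point belongs to more than two of the $F_i$;
\item[(iv)] $\sum_{S\in\mathcal S}\nu(S)\le3K\sum_i\nu(U_i)$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a point $x_S$ in each $S\in\mathcal S$. We repeat the following step until no cluster remains. Let $S$ be a remaining cluster of largest mass, and put $x=x_S$. Let $\mathcal I$ be the family of the remaining clusters $S'$ with $d(x,x_{S'})<10K^2r$, and let $m$ be their total mass. Use the first of the following rules which applies.

\smallskip\noindent\textsc{Rule 1}: $m\le\mu(B(x,5Kr))$. Since $m\ge\nu(S)\ge\mu(B(x,r))$, there is $r'\in[r,5Kr]$ with $\mu(B(x,r'))\le m\le\mu(B(x,2r'))$. By (F2) there is $F\subset B(x,5K^2r)$ with $m/K\le\mu(F)\le\mu([F]_{r/K})\le Km$. Let $U$ be the union of $\mathcal I$. Record $(U,F)$ and remove the clusters in $U$.

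\smallskip\noindent\textsc{Rule 2}: there is a Borel set $F\subset B(x,5Kr)$, disjoint from the sets $F_i$ recorded earlier by Rule 2, such that
\begin{equation}\label{eq:rule2}
\nu(S)+\mu([F]_r)\le4K\mu(F).
\end{equation}
As Rule 1 does not apply, $m>\mu(F)$. Starting from $S$, add members of $\mathcal I$ one at a time until their union $U$ has mass at least $\mu(F)$. None of them is heavier than $S$, so
\[\mu(F)\le\nu(U)\le\mu(F)+\nu(S)\le5K\mu(F).\]
Record $(U,F)$ and remove the clusters in $U$.

\smallskip\noindent\textsc{Rule 3}: in all other cases, discard $S$.

\smallskip
In Rules 1 and 2 we have $U\cup F\subset B(x,11K^2r)$, which gives (i), and (ii) holds by construction. After Rule 1 is used at $x$, every remaining $x_{S'}$ is at distance at least $10K^2r$ from $x$. Hence the sets $F_i$ given by Rule 1 are pairwise disjoint. So are those given by Rule 2, and (iii) follows.

To prove (iv), let $A$ be the union of the discarded clusters, and let $O$ be the union of the sets $F_i$ given by Rule 2. Then $\mu(O)\le\sum_i\nu(U_i)$. Apply (F1) to $[A]_{2Kr}$ at scale $r$, obtaining sets $W_j\subset[A]_{3Kr}$ with union $W$. Since $A\subset\Omega_{k+1}$, Lemma \ref{lem:rest} gives $\nu(A)\le K\mu(W)$.

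Each $W_j$ lies in $B(x_S,5Kr)$ for some discarded $S$; assign it to one such $S$. Let $F_S$ be the union of the sets $W_j\setminus O$ with $W_j$ assigned to $S$. Rule 2 did not apply when $S$ was discarded, so $F_S$ violates \eqref{eq:rule2}. Summing over the discarded clusters, we get
\[4K\mu(W\setminus O)\le\nu(A)+\sum_j\mu([W_j]_r)\le2K\mu(W).\]
Thus $\mu(W)\le2\mu(O)$. Hence $\nu(A)\le2K\sum_i\nu(U_i)$, which implies (iv).
\end{proof}

\subsection{The decomposition}
We now combine the scales.

\begin{prop}\label{prop:frac}
There is a Borel set $Y$ with $\|f\|_1\le6K^2\|f\chi_Y\|_1$ such that $f\chi_Y$ has a decomposition as in Definition \ref{def:czp}, with $\alpha=1$ and a constant depending only on $K$.
\end{prop}

\begin{proof}
Fix an integer $p$ with $2^p>4KC_1$, so that
\begin{equation}\label{eq:p}
2K2^k\le C_12^k<2^l/(4K)\qquad\text{whenever }l\ge k+p.
\end{equation}
We define pairs $(U_{k,i},F_{k,i})$ by downward induction on $k$. Say that $S\in\mathcal S_k$ is \emph{blocked} by $F_{l,i}$ if $l\ge k+p$ and $S$ meets $[F_{l,i}]_{2^l/(4K)}$. The pairs of generation $k$ are obtained by applying Proposition \ref{prop:one} to the members of $\mathcal S_k$ which are not blocked.

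If $F_{k,j}$ met some $F_{l,i}$ with $l\ge k+p$, then the clusters in $U_{k,j}$ would be blocked, by (i) and \eqref{eq:p}. Together with (iii), this shows that $\sum_{k,i}\chi_{F_{k,i}}\le2p$.

By \eqref{eq:p}, all the clusters blocked by $F_{l,i}$ lie in $A=\Omega_{l-p+1}\cap[F_{l,i}]_{2^l/(2K)}$. Lemma \ref{lem:rest}, \eqref{eq:p} and (ii) give
\[\nu(A)\le K\mu([F_{l,i}]_{2^l/K})\le4K^2\nu(U_{l,i}).\]
Let $Y$ be the disjoint union of $\Omega_{-\infty}$ and all the $U_{k,i}$. Using (iv) for the clusters which are not blocked, we obtain
\[\|f\|_1\le\nu(\Omega_{-\infty})+(3K+4K^2)\sum_{k,i}\nu(U_{k,i})\le6K^2\nu(Y).\]
Put $c_{k,i}=\nu(U_{k,i})/\mu(F_{k,i})\le5K$, and define
\[b_{k,i}=f\chi_{U_{k,i}}-c_{k,i}\chi_{F_{k,i}},\qquad g=f\chi_{\Omega_{-\infty}}+\sum_{k,i}c_{k,i}\chi_{F_{k,i}},\]
with $E_{k,i}=U_{k,i}\cup F_{k,i}$ and $r_{k,i}=2^k/K$. Then $f\chi_Y=g+\sum b_{k,i}$ and $0\le g\le K+10pK$ almost everywhere. Properties (b) and (c) are clear, and (d) follows from (i). Finally, $U_{k,i}$ is a disjoint union of $2^k$-clusters, so $\mu([U_{k,i}]_{2^k})\le\nu(U_{k,i})$. By (ii), $\mu([E_{k,i}]_{r_{k,i}})\le(1+4K)\nu(U_{k,i})$, and (e) follows.
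\end{proof}

The last step is an iteration at decreasing heights. This device is also used in \cite{CMV} to obtain a bounded good part.

\begin{proof}[Proof of Theorem \ref{thm:char}, sufficiency]
Every integrable function is a combination of four nonnegative ones, so we may assume $f\ge0$. By homogeneity, Proposition \ref{prop:frac} holds at every height $\alpha$. Restricting first to a compact set which carries half of the mass, we see that it holds without any assumption on the support, with $12K^2$ in place of $6K^2$.

Let $\theta=(1-1/(12K^2))^{1/2}$ and $f_0=f$. Given $f_n$, apply the proposition at height $\theta^n\alpha$ to get a set $Y_n$, and put $f_{n+1}=f_n-f_n\chi_{Y_n}$. Then $\|f_n\|_1\le\theta^{2n}\|f\|_1$, so $f=\sum_nf_n\chi_{Y_n}$. Add the decompositions of these terms. The good parts sum to at most $C\alpha\sum_n\theta^n$, the bad parts have total norm at most $C\|f\|_1$, and the sum in (e) is at most $C\sum_n\theta^{2n}\|f\|_1/(\theta^n\alpha)$.
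\end{proof}

\section{Necessity of the F\o lner conditions}\label{sec:nec}

In this section $(X,d,\mu)$ has the CZP with constant $C_0$, and $C_2=32C_0^2$. The sets $E_j$ of a decomposition may overlap and may have very different sizes. To single out those of a prescribed size, we test the decomposition against logarithmic cut-off functions.

\begin{lem}\label{lem:test}
For every $M\ge1$ there is $L=L(M)\ge1$, depending only on $M$ and $C_0$, with the following property. Let $r>0$, and let $\nu$ be a measure of total mass $V$ on a nonempty finite set $A\subset X$. Assume that
\[V\ge C_2\mu([A]_r),\qquad\nu(S)\le\mu([S]_{Mr})\quad\text{for all }S\subset A.\]
Then there are finitely many Borel sets $F_j\subset[A]_{Lr}$, of diameter at most $Lr$ and with union $F$, such that
\[\sum_j\mu([F_j]_{r/L})\le V,\qquad\nu(F)\ge V/2,\qquad\mu(F)\ge V/C_2.\]
\end{lem}

\begin{proof}
Put $T=\exp(48C_0^2)$ and $\tau=r/(6T)$. Decompose
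\[f=\sum_{a\in A}\nu(\{a\})\frac{\chi_{B(a,\tau)}}{\mu(B(a,\tau))}\]
at height $\alpha=4C_0$. We have $\|f\|_1=V$ and
\begin{equation}\label{eq:dec}
|g|\le4C_0^2,\qquad\int_{[A]_r}|g|\,d\mu\le\frac V8,\qquad\sum_j\mu([E_j]_{r_j})\le\frac V4.
\end{equation}
For $i=1,2$ let $\delta_i(x)$ be the supremum of $0$ and of the numbers $r_j-i\,d(x,E_j)$. The ball $B(x,\delta_1(x))$ lies in $\bigcup_j[E_j]_{r_j}$, which has finite measure, so $\delta_2\le\delta_1<\infty$. The function $\delta_i$ is $i$-Lipschitz and is at least $r_j$ on $E_j$.

For a $3$-Lipschitz function $u\ge\delta_2$ and $t>0$, set
\[\phi_{u,t}=\min\Bigl\{1,\frac{\log^+(u/t)}{\log T}\Bigr\}.\]
This function is $0$ where $u\le t$ and $1$ where $u\ge Tt$. For $x,y\in E_j$ we have $u(x)/u(y)\le1+6C_0$ by (d), so the oscillation of $\phi_{u,t}$ on $E_j$ is at most $1/(8C_0)$. This bound is preserved by $\phi\mapsto1-\phi$ and by taking minima. By (b) and (c), every bounded continuous $\phi$ which obeys it satisfies
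\begin{equation}\label{eq:test}
\Bigl|\int(f-g)\phi\,d\mu\Bigr|\le\frac1{8C_0}\sum_j\|b_j\|_1\le\frac V8.
\end{equation}

First take $\phi=1-\phi_{u,6\tau}$ with $u=\delta_2+d(\cdot,A)$. It vanishes off $[A]_r$, and it equals $1$ on $B(a,\tau)$ whenever $a\in A$ and $\delta_2(a)\le3\tau$. By \eqref{eq:dec} and \eqref{eq:test}, these points $a$ have total $\nu$-mass at most $V/4$. Next, for $S=\{a\in A:\delta_1(a)\ge Mr\}$ we have $[S]_{Mr}\subset\bigcup_j[E_j]_{r_j}$, so $\nu(S)\le V/4$. Hence
\[A'=\{a\in A:\ \delta_2(a)>3\tau,\ \delta_1(a)<Mr\}\quad\text{satisfies}\quad\nu(A')\ge V/2.\]
Now let $w=\delta_1+d(\cdot,A)$ and take $\phi=\min\{\phi_{\delta_2,\tau/T},\,1-\phi_{w,2Mr}\}$. It equals $1$ on $[A']_\tau$ and vanishes off
\[D=\{\delta_2>\tau/T\}\cap\{w<2TMr\}.\]
Thus $A'\subset D\subset[A]_{2TMr}$. By \eqref{eq:test}, $V/2\le4C_0^2\mu(D)+V/8$, that is, $\mu(D)\ge3V/C_2$.

For each $x\in D$ there is $j$ with $r_j-2d(x,E_j)>\tau/T$. Then $x\in[E_j]_{r_j/2}$ and $r_j/2\le\delta_1(x)<2TMr$. So $D$ is the union of the sets
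\[F_j=D\cap[E_j]_{r_j/2},\qquad\text{where }\tau/T<r_j<4TMr.\]
They satisfy $\diam F_j\le3C_0r_j$ and $[F_j]_{\tau/(2T)}\subset[E_j]_{r_j}$. Keep finitely many of them, enough to cover $A'$ and a third of the measure of $D$. The lemma follows with $L=12C_0T^2M$.
\end{proof}

\begin{lem}\label{lem:pack}
There is $C_3\ge6$, depending only on $C_0$, such that {\rm(F2)} holds with $K=C_3$ and the following is true. For every nonempty bounded set $A$ and every $r>0$ there are finitely many Borel sets $F_j\subset[A]_{C_3r}$, of diameter at most $C_3r$ and with union $F$, such that
\[\sum_j\mu([F_j]_{r/C_3})\le C_3\mu(F),\qquad\mu([A]_r)\le C_3\mu(F).\]
\end{lem}

\begin{proof}
Put $C_3=\max\{C_2,2L(8)\}$. Let $A_0$ be a nonempty, finite, $2r$-separated set, and let $\mu([A_0]_r)\le V\le\mu([A_0]_{4r})$. We claim that there are finitely many Borel sets $F_j\subset[A_0]_{C_3r}$, of diameter at most $C_3r$, with
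\[\sum_j\mu([F_j]_{r/C_3})\le V\le C_3\mu\Bigl(\bigcup_jF_j\Bigr).\]
If $V\le C_2\mu([A_0]_{r/2})$, take the balls $B(a,r/2)$, $a\in A_0$; they will do because the balls $B(a,r)$ are disjoint. Otherwise, send each point of $[A_0]_{4r}$ to a nearest point of $A_0$ by a Borel map, and let $\nu$ be the image of $\mu|_{[A_0]_{4r}}$ multiplied by $V/\mu([A_0]_{4r})$. Then $\nu(S)\le\mu([S]_{4r})$ for all $S\subset A_0$, and Lemma \ref{lem:test} applies with radius $r/2$ and $M=8$. This proves the claim.

Taking $A_0=\{x\}$ gives (F2). For the second assertion, take a maximal $2r$-separated subset $A_0$ of $A$ and $V=\mu([A_0]_{4r})\ge\mu([A]_r)$.
\end{proof}

The sets in Lemma \ref{lem:pack} need not cover $A$. The next lemma is the dual form of the covering that is still missing.

\begin{lem}\label{lem:dual}
There is $\eps\in(0,1)$, depending only on $C_0$, with the following property. Let $r>0$, and let $\nu$ be a measure on a finite set $A$ such that $\nu(S)\le\mu([S]_{\eps r})$ for every $S\subset A$ with $\diam S\le r/\eps$. Then $\nu(A)\le C_4\mu([A]_r)$, where $C_4=4C_3^2$.
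\end{lem}

\begin{proof}
We may assume $\nu\ne0$. The function
\[\lambda(s)=\max_{\emptyset\ne S\subset A}\frac{\nu(S)}{\mu([S]_s)}\]
is positive and nonincreasing, and it suffices to show that $\lambda(r)\le C_4$. Put $\eta=1/(4C_3)$ and $M=2C_3^2$, and choose an integer $n$ with $(1+\eta)^n\ge C_2$. Let $s_i=r/M^i$, $L=L(M^n)$ and $\eps=1/(LM^n)$.

\smallskip\noindent\textsc{Case 1}: $\lambda(s_n)\ge C_2\lambda(r)$. Let $S$ attain the maximum in $\lambda(s_n)$. The measure $\nu|_S/\lambda(r)$ on $S$ satisfies the hypotheses of Lemma \ref{lem:test} with radius $s_n$ and parameter $M^n$. The resulting sets $F_j$ have diameter at most $Ls_n\le r/\eps$, and $s_n/L=\eps r$. Therefore
\[\frac{\nu(S)}2\le\sum_j\nu(F_j)\le\sum_j\mu([F_j]_{\eps r})\le\frac{\nu(S)}{\lambda(r)},\]
and $\lambda(r)\le2$.

\smallskip\noindent\textsc{Case 2}: $\lambda(s_n)<C_2\lambda(r)$. Then, for some $0\le i<n$, the radii $s=s_i$ and $\sigma=s_{i+1}$ satisfy $\lambda(\sigma)\le(1+\eta)\lambda(s)$. Let $S$ attain the maximum in $\lambda(s)$, and put $m=\mu([S]_s)$. Then $\mu([S]_\sigma)\ge\nu(S)/\lambda(\sigma)\ge m/2$. Apply Lemma \ref{lem:pack} to $S$ with radius $s/C_3\ge\sigma$. We get sets $F_j\subset[S]_s$, of diameter at most $s$ and with union $F$, such that
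\[\sum_j\mu([F_j]_{2\sigma})\le C_3m,\qquad\mu(F)\ge2\eta m.\]
The set $S'=S\setminus[F]_\sigma$ satisfies $[S']_\sigma\subset[S]_s\setminus F$. Hence
\[\nu(S')\le(1+\eta)\lambda(s)(1-2\eta)m\le(1-\eta)\nu(S).\]
Since $\diam[F_j]_\sigma\le r/\eps$ and $\eps r\le\sigma$, it follows that
\[\eta\lambda(s)m=\eta\nu(S)\le\sum_j\nu([F_j]_\sigma)\le\sum_j\mu([F_j]_{2\sigma})\le C_3m.\]
Thus $\lambda(r)\le\lambda(s)\le C_4$.
\end{proof}

By duality we now get a fractional covering. We turn it into a true covering by a random rounding of the kind introduced in \cite{KT,CKR}.

\begin{proof}[Proof of Theorem \ref{thm:char}, necessity]
Only (F1) remains. Let $A$ be nonempty and bounded, and let $r>0$. Choose a finite set $A_0\subset A$ with $A\subset[A_0]_r$. Put $R=C_3r/\eps$, so that $\eps R\ge6r$. Below, $S$ ranges over the nonempty subsets of $A_0$ of diameter at most $R/\eps$.

By Lemma \ref{lem:dual}, a measure on $A_0$ which satisfies $\nu(S)\le\mu([S]_{6r})$ for all such $S$ has mass at most $C_4\mu([A]_R)$. By linear programming duality there are weights $w_S\ge0$ with
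\[\sum_{S\ni a}w_S\ge1\quad(a\in A_0),\qquad\sum_Sw_S\,\mu([S]_{6r})\le C_4\mu([A]_R).\]
Give the sets $S$ with $w_S>0$ independent exponential arrival times of rates $w_S$. Assign each $a\in A_0$ to the earliest $S$ with $d(a,S)<4r$, and let $A_S$ be the set of points assigned to $S$.

Fix $y\in[A_0]_{2r}$ and a point $a_y\in A_0\cap B(y,2r)$. If $y\in[A_S]_{2r}$, then $y\in[S]_{6r}$, and some $a\in A_S$ satisfies $d(a,a_y)<4r$. So $S$ arrives no later than every set containing $a_y$. The rates of those sets add up to at least $1$, so this event has probability at most $w_S$. Integrating in $y$, we see that for some outcome
\[\sum_S\mu([A_S]_{2r})\le\sum_Sw_S\,\mu([S]_{6r})\le C_4\mu([A]_R).\]
The sets $[A_S]_r$ cover $A$, lie in $[A]_r$, and have diameter at most $R/\eps+10r$. Add to them the sets $F_j$ given by Lemma \ref{lem:pack} for $A$ and the radius $R$. Since $R/C_3\ge r$, the measures of the $r$-neighbourhoods of all these sets add up to at most $(C_4+1)C_3\,\mu(\bigcup_jF_j)$. This is (F1), with $K$ depending only on $C_0$.
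\end{proof}

\begin{cor}\label{cor:doub}
Suppose that for every $R$ there is $m_R$ such that each ball of radius $r\le R$ in $X$ is covered by $m_R$ balls of radius $r/2$. If $(X,d,\mu)$ has the CZP, then $\mu$ is locally doubling. If in addition $m_R$ is independent of $R$, then $\mu$ is doubling.
\end{cor}

\begin{proof}
Let $r\le R$. Cover $B(x,Kr)$ by balls $B^1,\dots,B^m$ of radius $r/(2K)$, where $m$ depends only on $K$ and $m_{KR}$. Given $V$ in the interval $I=[\mu(B(x,r)),\mu(B(x,2r))]$, take $F$ as in (F2). Some $B^i$ satisfies $\mu(B^i\cap F)\ge V/(Km)$. This ball lies in $[F]_{r/K}$, so $\mu(B^i)\le KV$. Thus $I$ is covered by the $m$ intervals $[\mu(B^i)/K,\,Km\,\mu(B^i)]$. Comparing logarithmic lengths gives $\mu(B(x,2r))\le(K^2m)^m\mu(B(x,r))$.
\end{proof}

\section{The CZP for flow measures}\label{sec:lie}

We return to the setting of Section \ref{sec:prel} and prove Theorem \ref{thm:lie}. As in \cite[Section 2]{He}, we use a chain of metrics on a normal nilpotent subgroup and obtain uniform constants from a free nilpotent group. The new difficulty is that $\mu_N$ is not a Haar measure. The metrics have to be adapted to the flow, and the doubling property of $\mu_N$ has to be deduced from a local hypothesis, even though the flow may expand some directions and contract others.

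\subsection{Metrics on $N$}
Put $a_s=\exp(sZ)$, and let $\Lambda_s$ be the linear map of $\vv$ which equals $e^{\pm s\ad Z}$ on $\g_\pm$. The eigenvalues of the generator of $\Lambda_s$ have positive real part. So there are $\kappa>0$ and a Euclidean norm on $\vv$, with $\g_+\perp\g_-$, such that $|\Lambda_{-s}Y|\le e^{-\kappa s}|Y|$ for $s\ge0$.

For $s\ge0$ let $d_s$ be the left-invariant Carnot--Carath\'eodory metric on $N$ with horizontal space $\vv$ and norm $|\Lambda_{-s}Y|$. Let $N_s(t)$ be its open ball of radius $t$ about the identity. Comparing the lengths of horizontal curves, we get, for $s,s'\ge0$,
\begin{equation}\label{eq:incl}
N_s(e^{\kappa s'}t)\subset N_{s+s'}(t),\qquad N_{s+1}(t)\subset N_s(Ct),\qquad a_{\pm s}N_0(t)a_{\mp s}\subset N_s(t).
\end{equation}
For the last inclusion, note that $\Lambda_{-s}e^{\pm s\ad Z}$ is the identity on $\g_\pm$ and equals $\Lambda_{-2s}$ on $\g_\mp$. We write $W_s^\pm=a_{\pm s}N_0(1)a_{\mp s}$.

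\begin{lem}\label{lem:free}
Given $R,t>0$, there are $m\in\mathbb N$ and $\tau>0$ such that, for all $s\ge0$,
\begin{itemize}
\item[(i)] $N_s(R)\subset(W_s^+W_s^-)^m$;
\item[(ii)] $xN_s(\tau)\subset N_s(t)x$ for every $x\in N_s(R)$;
\item[(iii)] $N_s(R)$ is covered by $m$ left translates of $N_s(t)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\widetilde N$ be the free nilpotent Lie group generated by $\vv$, of the same step as $N$, with the Carnot--Carath\'eodory metric defined by $|\cdot|$. Let $\theta_s\colon\widetilde N\to N$ be the homomorphism whose differential extends $\Lambda_s$. Horizontal curves lift, so $\theta_s$ maps the ball of radius $t$ about the identity onto $N_s(t)$, for every $t$.

The compact symmetric sets $\widetilde W^\pm=\{\exp Y:Y\in\g_\pm,\ |Y|\le1/2\}$ together generate $\widetilde N$. By Baire's theorem, every compact subset of $\widetilde N$ lies in a power of $\widetilde W^+\widetilde W^-$. Since $\theta_s(\widetilde W^\pm)\subset W_s^\pm$, this gives (i). The analogues of (ii) and (iii) hold in $\widetilde N$ by compactness, and we apply $\theta_s$ to them.
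\end{proof}

\begin{prop}\label{prop:unif}
Let $\mu$ be a locally doubling $Z$-flow measure and let $R,t>0$. Then
\[\mu_N(EN_s(R))\le C\mu_N(EN_s(t)),\qquad E\subset N,\ s\ge0,\]
where $C$ is independent of $E$ and $s$, and depends on $\mu$ only through its local doubling constants.
\end{prop}

\begin{proof}
By Lemma \ref{lem:free}(i) it suffices to prove that
\begin{equation}\label{eq:ind}
\mu_N(E\Pi)\le C_{j,t}\,\mu_N(EN_s(t)),\qquad E\subset N,\ s\ge0,\ t>0,
\end{equation}
whenever $\Pi$ is a product of $j$ factors, each equal to $W_s^+$ or $W_s^-$. For $j=1$ this follows from Lemma \ref{lem:conj}, with $h=a_{\pm s}$, $\Omega=N_0(1)$ and $\Omega'=N_0(t)$, and from the last inclusion in \eqref{eq:incl}.

Assume \eqref{eq:ind} for $j$. Since $\Pi\subset N_s(j)$, Lemma \ref{lem:free}(ii) gives $\tau=\tau(j,t)$ with $\Pi N_s(\tau)\subset N_s(t/2)\Pi$. Use the case of one factor for the set $E\Pi$, and then the case of $j$ factors for the set $EN_s(t/2)$. This yields
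\[\mu_N(E\Pi W_s^\pm)\lesssim\mu_N(E\Pi N_s(\tau))\le\mu_N(EN_s(t/2)\Pi)\lesssim\mu_N(EN_s(t/2)N_s(t/2)).\]
The last term is at most $\mu_N(EN_s(t))$, which completes the induction.
\end{proof}

The first two inclusions below express the well-known exponential distortion of $N$ in $G$ (see \cite{Os}). We include a short proof.

\begin{lem}\label{lem:dist}
There is $C_5\ge1$ such that, for all $r\ge1$,
\[N_r(1)\subset B_{C_5r},\qquad N\cap B_r\subset N_{C_5r}(1/2),\qquad\pi(B_r)\subset\pi(H\cap B_{C_5r}).\]
\end{lem}

\begin{proof}
Since $W_r^\pm\subset B_{Cr}$, the first inclusion follows from Lemma \ref{lem:free}(i).

By Ado's theorem and simple connectedness, $G$ has a finite-dimensional representation $\varrho$ with injective differential. As $B_r\subset(B_1)^{\lceil r\rceil}$, we have $\|\varrho(x)\|\le e^{Cr}$ on $B_r$. Let $x=\exp Y\in N\cap B_r$, with $Y\in\n\subset[\g,\g]$. By Lie's theorem $d\varrho(Y)$ is nilpotent, so $d\varrho(Y)=\log\varrho(x)$ is a fixed polynomial in $\varrho(x)$. Hence $\|Y\|\le e^{Cr}$ for a fixed norm on $\n$. Writing $x=\exp(Y/k)^k$ with $k=\lfloor\|Y\|\rfloor+1$, we get $x\in N_0(e^{Cr})$. The second inclusion now follows from \eqref{eq:incl}.

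Finally, $\pi\colon H\to Q$ is open and onto, so $\pi(B_1)\subset\pi(H\cap B_C)$ for some $C$. Taking powers gives the third inclusion.
\end{proof}

\subsection{Admissible cylinders}
Set $C_6=4C_5^2$. We call
\[P(s,r)=N_s(1)B_r\]
a \emph{cylinder}, and we say that it is \emph{admissible} if $r\ge1$ and $s\ge C_6r$. Cylinders increase with both parameters, and $[P(s,r)]_r=P(s,2r)$. For admissible cylinders, Lemma \ref{lem:dist} and \eqref{eq:incl} give
\begin{equation}\label{eq:cyl}
B_r\subset P(s,r)\subset B_{2C_5s},\qquad N\cap B_{4C_5r}\subset N_s(1/2).
\end{equation}

\begin{lem}\label{lem:cyl}
Let $\mu$ be a locally doubling $Z$-flow measure. There is $C_7\ge1$ such that
\[\mu(xP(s+1,2r))\le C_7\,\mu(xP(s,r))\]
for every $x\in G$ and every admissible cylinder $P(s,r)$.
\end{lem}

\begin{proof}
The measure $E\mapsto\mu(xE)$ is a $Z$-flow measure with the same local doubling constants as $\mu$, so we may take $x=1_G$. Let $\rho\in\{r,2r\}$. For $q\in\pi(B_\rho)$ choose $h_q\in H\cap B_{C_5\rho}$ with $\pi(h_q)=q$. Then $N\cap B_\rho h_q^{-1}$ is nonempty, and it lies in $N_s(1/2)$ by \eqref{eq:cyl}. Hence the set
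\[N\cap P(s,\rho)h_q^{-1}=N_s(1)\,(N\cap B_\rho h_q^{-1})\]
contains $N_s(1/2)$ and is contained in $N_s(2)$. For $q\notin\pi(B_\rho)$ it is empty. By \eqref{eq:fubini},
\[v(\rho)\,\mu_N(N_s(1/2))\le\mu(P(s,\rho))\le v(\rho)\,\mu_N(N_s(2)).\]
The same holds with $s+1$ in place of $s$. The lemma follows from \eqref{eq:v}, the inclusion $N_{s+1}(2)\subset N_s(C)$ and Proposition \ref{prop:unif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Since a left Haar measure is locally doubling, $(G,d)$ satisfies the covering hypothesis of Corollary \ref{cor:doub}. Hence the CZP implies that $\mu$ is locally doubling.

Conversely, let $\mu$ be locally doubling. By Theorem \ref{thm:char} it suffices to check (F1) and (F2). Put $r_0=2C_5C_6$. For $r\le r_0$, (F2) holds with $F=B(x,r)$, and (F1) holds with the balls of radius $r$ centred at a maximal $r$-separated subset of $A$. From now on let $r>r_0$.

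\smallskip\noindent\emph{Condition} (F1). Put $s=C_6r$. Choose points $x_i\in G$ whose projections form a maximal $r$-separated subset of $Q$, and a maximal $1$-separated subset $\{n_j\}$ of $(N,d_s)$. Then $G=\bigcup_ix_iNB_r$, so the sets $P_{ij}=x_in_jP(s,r)$ cover $G$.

We claim that their overlap is bounded independently of $r$. If $y\in P_{ij}$, then $\pi(x_i)$ is within distance $r$ of $\pi(y)$, which leaves at most $v(2r)/v(r/2)\lesssim1$ values of $i$. If $P_{ij}$ meets $P_{ij'}$, then
\[n_j^{-1}n_{j'}\in N_s(1)\,(N\cap B_{2r})\,N_s(1)\subset N_s(3).\]
By Lemma \ref{lem:free}(iii) with $t=1/2$, this leaves boundedly many $j'$ for each $j$. The claim follows.

Given a bounded set $A$, take the sets $P_{ij}$ which meet $A$. They have diameter at most $Cr$ by \eqref{eq:cyl}, and there are finitely many of them. Lemma \ref{lem:cyl} and the bounded overlap give
\[\sum\mu([P_{ij}]_r)\le C_7\sum\mu(P_{ij})\lesssim\mu\Bigl(\bigcup P_{ij}\Bigr).\]

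\smallskip\noindent\emph{Condition} (F2). Let $\mu(B(x,r))\le V\le\mu(B(x,2r))$. Put $t=r/r_0$, $s_0=C_6t$ and $m(s)=\mu(xP(s,t))$. By \eqref{eq:cyl}, $P(s_0,t)\subset B_r$, so $m(s_0)\le V$. Let $k$ be the least integer with $2^k\ge2r_0$. If $s\ge2^ks_0$, then $k$ applications of Lemma \ref{lem:cyl} give
\[V\le\mu(xP(s,2^kt))\le C_7^k\,m(s).\]
Let $s$ be the first of the numbers $s_0,s_0+1,\dots$ for which $V\le C_7^k\,m(s)$. Then $s\le2^ks_0+1\lesssim r$. Moreover $m(s)\le V$, because either $s=s_0$ or $m(s)\le C_7m(s-1)<V$. Therefore $F=xP(s,t)$ satisfies
\[F\subset B(x,Cr),\qquad C_7^{-k}V\le\mu(F)\le\mu([F]_{r/r_0})\le C_7V.\qedhere\]
\end{proof}

\begin{rem}
Let $\R^k$ act diagonally on $\R^n$ by nontrivial characters $e^{\beta_1(t)},\dots,e^{\beta_n(t)}$, and give $G=\R^n\rtimes\R^k$ a left-invariant Riemannian metric. This includes Sol and products of $ax+b$ groups. For generic $Z\in\R^k$ we have $H_Z=\R^k$. A ball of bounded radius $r$ about $(x,t)$ is comparable to a box with sides $e^{\beta_i(t)}r$ in $\R^n$ and $r$ in $\R^k$. Hence $\omega_1\otimes\dots\otimes\omega_n\otimes dt$ has the CZP for all doubling measures $\omega_i$ on $\R$, singular ones included.
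\end{rem}

\begin{rem}
Invariance under $H_Z$ cannot in general be weakened to invariance under $\exp(\R Z)$. On $\R^2$ the measure $e^y\,dx\,dy$ is locally doubling and invariant under the flow of $\partial_x$. It is not doubling, so it fails the CZP by Corollary \ref{cor:doub}.
\end{rem}

\section{The CZP on extensions of stratified groups}\label{sec:comp}

In this section $G=N\rtimes\R_+$, where $N$ is stratified and $\R_+$ acts by the dilations $D_a$. Let $X_0$ be the generator of $\R_+$, and let $Z\in X_0+\n$. Then $\ad Z$ has positive eigenvalues on $\n$, so $Z\in\mathcal Z$, $\g_+=\n$ and $H_Z=\exp(\R Z)$. By \eqref{eq:fubini}, a $Z$-flow measure is the image of $\mu_N\otimes dt$ under $(n,t)\mapsto n\exp(tZ)$.

Let $d_N$ and $d_G$ be the Carnot--Carath\'eodory metrics used in \cite{MOV,DLMV}. By \cite[Proposition 2.7]{MOV},
\begin{equation}\label{eq:cosh}
\cosh d_G\bigl((n,e^t),(n',e^{t'})\bigr)=\cosh(t-t')+\tfrac12e^{-t-t'}d_N(n,n')^2.
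\end{equation}
The flow metric of \cite{DLMV} is given by
\[d_Z\bigl(n\exp(tZ),n'\exp(t'Z)\bigr)=d_G\bigl((n,e^t),(n',e^{t'})\bigr).\]
The class $\mathcal F_Z$ of that paper consists of the absolutely continuous $Z$-flow measures for which $\mu_N$ is doubling on $(N,d_N)$.

\subsection{Comparison with known results}
For absolutely continuous measures, the ``if'' part of the next theorem is due to \cite{DLMV}.

\begin{thm}\label{thm:dz}
Let $\mu$ be any $Z$-flow measure. Then $(G,d_Z,\mu)$ has the CZP if and only if $\mu_N$ is doubling on $(N,d_N)$.
\end{thm}

\begin{proof}
The map $n\exp(tZ)\mapsto(n,e^t)$ is an isometry from $(G,d_Z)$ onto $(G,d_G)$, and it carries $\mu$ to the $X_0$-flow measure with the same $\mu_N$. So we may assume $Z=X_0$ and $d_Z=d_G$. By \eqref{eq:cosh}, for each $R$ there is $c\ge1$ such that, for $r\le R$,
\[\frac{2r}c\,\mu_N\bigl(B_N(n,e^tr/c)\bigr)\le\mu\bigl(B((n,e^t),r)\bigr)\le2r\,\mu_N\bigl(B_N(n,ce^tr)\bigr).\]
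Since $t\in\R$ is arbitrary, $\mu$ is locally doubling if and only if $\mu_N$ is doubling. Now apply Theorem \ref{thm:lie}.
\end{proof}

\subsection{A counterexample for the metric $d_G$}
It is shown in \cite[Section 6]{DLMV} that $d_Z$ may be replaced by $d_G$ when $Z=X_0$ or $N$ is abelian. It is also shown there that, on the extended Heisenberg group, the dyadic family attached to a certain $Z$ does not work for $d_G$. That example concerns the right Haar measure, for which another family does work. It thus leaves open whether $(G,d_G,\mu)$ has the CZP for every $\mu\in\mathcal F_Z$. By Theorem \ref{thm:lie}, the measures for which it does are exactly the ones that are locally doubling for $d_G$. We show that this is a real restriction.

Let $N=\R^3$, with
\[(q,p,\tau)(q',p',\tau')=\bigl(q+q',\,p+p',\,\tau+\tau'-\tfrac12(qp'-pq')\bigr)\]
and $D_a(q,p,\tau)=(aq,ap,a^2\tau)$. Put $\|(q,p,\tau)\|=|q|+|p|+|\tau|^{1/2}$ and $u=(0,-1,0)$. Define $Z$ by
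\[\exp(tZ)=u\exp(tX_0)u^{-1}=\bigl((0,e^t-1,0),e^t\bigr).\]
This is the vector field used in \cite[Section 6]{DLMV}.

\begin{thm}
The $Z$-flow measure $\mu$ with $d\mu_N=\|n\|^{-3}\,dn$ belongs to $\mathcal F_Z$, but $(G,d_G,\mu)$ does not have the CZP.
\end{thm}

\begin{proof}
The homogeneous dimension of $N$ is $4$, so $\mu_N(B_N(n,r))\approx r^4(\|n\|+r)^{-3}$. Hence $\mu_N$ is doubling and $\mu\in\mathcal F_Z$.

Let $I_1=(-1,1)^3$, $I_2=(2,3)\times(-1,1)^2$ and $\eps=e^t<1$. Conjugation by $\exp(tZ)$ maps $uI_iu^{-1}$ onto $T_i=uD_\eps(I_i)u^{-1}$. Since $u(q,p,\tau)u^{-1}=(q,p,\tau-q)$, we have
\begin{align*}
T_1&=\{|q|<\eps,\ |p|<\eps,\ |\tau+q|<\eps^2\},\\
T_2&=\{2\eps<q<3\eps,\ |p|<\eps,\ |\tau+q|<\eps^2\}.
\end{align*}
The set $T_1$ contains $\{\|n\|<\eps^2/2\}$, so $\mu_N(T_1)\gtrsim\eps^2$. The set $T_2$ has Lebesgue measure $4\eps^4$, and $|\tau|>\eps$ on it, so $\mu_N(T_2)\le4\eps^{5/2}$. Thus $\mu_N(T_1)/\mu_N(T_2)\to\infty$ as $t\to-\infty$. By Lemma \ref{lem:conj}, $\mu$ is not locally doubling for $d_G$, and the conclusion follows from Theorem \ref{thm:lie}.
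\end{proof}

\end{document}
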